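# Holographic uniqueness with an arbitrary reference wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radiation solution of the Helmholtz equation outside a compact set in $\mathbb R^d$, $d\ge2$, is added to an arbitrary known solution (the reference wave), and the intensity of the sum is recorded. We prove that the intensity on an open piece of a hyperplane determines every radiation solution on that hyperplane if and only if the reference wave does not itself coincide there with a radiation solution. For a single ray the answer depends on the parity of $d$. In particular, with a plane reference wave, uniqueness fails exactly when $d$ is odd and the ray is a forward ray in the shadow of the compact set. We also obtain uniqueness theorems for spherical reference waves and for curved screens.

## 1. Introduction

Let $K\subset\mathbb R^d$, $d\ge 2$, be a non-empty compact set with connected complement $\mathcal U$. We study the Helmholtz equation
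$$\Delta\psi+\kappa^2\psi=0\quad\text{in }\mathcal U,\qquad \kappa>0. \tag{1.1}$$
A solution $u\in C^2(\mathcal U)$ is a *radiation solution* if
$$|x|^{(d-1)/2}\Big(\frac{\partial}{\partial|x|}-i\kappa\Big)u(x)\to0\quad\text{as }|x|\to\infty, \tag{1.2}$$
uniformly in all directions. A solution on the whole of $\mathbb R^d$ is called *entire*. Examples are Herglotz waves, Bessel beams and the plane waves
$$\psi_0(x)=e^{ik\cdot x},\qquad k\in\mathbb R^d,\quad |k|=\kappa. \tag{1.3}$$

Fix a reference wave $\psi_0$ and a connected real-analytic submanifold $\Sigma\subset\mathcal U$, such as a hyperplane or a ray
$$L=L_{x_0,\theta}=\{x_0+t\theta:\ t>0\},\qquad |\theta|=1. \tag{1.4}$$
We say that *uniqueness holds on $\Sigma$* if, for all radiation solutions $u$ and $v$,
$$|\psi_0+u|^2=|\psi_0+v|^2\ \text{ on }\Sigma\quad\Longrightarrow\quad u=v\ \text{ on }\Sigma. \tag{1.5}$$
The intensities are real-analytic on $\Sigma$, so they need only be compared on a non-empty open part of $\Sigma$.

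The question whether (1.5) holds comes from holography [G], [Wo]. Novikov [N2] proved it for $d=3$ and the plane wave (1.3), on rays with $\theta\ne k/|k|$ and hence on planes. Nair and Novikov [NN1] treated the plane wave for $d=2$, with data on two opposite rays of a line not parallel to $k$. Novikov and Sivkin gave approximate reconstruction formulas for $d\ge2$, with plane [NS1] and spherical [NS2] reference waves.

Here we decide when (1.5) holds on a hyperplane, for every $d$ and every solution $\psi_0$ of (1.1). We do the same for a ray, with a growth assumption in one case. The condition $\theta\neq k/|k|$ turns out to be unnecessary in even dimensions. In odd dimensions it is needed only in the shadow of $K$.

The results are stated in Section 2 and proved in Sections 4–6. Section 3 collects the tools, three of which are proved in the Appendix.

## 2. Main results

We begin with rays.

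**Theorem 2.1.** *Let $L=L_{x_0,\theta}\subset\mathcal U$, let $\ell$ be the line containing $L$, and let $\psi_0$ be an entire solution that is not identically zero on $L$.*

*(i) If $d$ is even, then uniqueness holds on $L$.*

*(ii) If $d$ is odd and $\ell\cap K=\emptyset$, then uniqueness holds on $L$.*

*(iii) Let $d$ be odd, let $\ell\cap K\ne\emptyset$, and let $\psi_0$ have at most polynomial growth on $\mathbb R^d$. Then uniqueness holds on $L$ if and only if $e^{-i\kappa t}\psi_0(x_0+t\theta)$ is not a polynomial in $t$.*

If $\psi_0$ vanishes on $L$, then $u$ and $-u$ give the same intensity, so this case must be excluded. For plane waves we obtain the following.

**Corollary 2.1.** *For the plane wave (1.3), uniqueness fails on $L_{x_0,\theta}\subset\mathcal U$ if and only if $d$ is odd, $\theta=k/|k|$, and $\ell$ meets $K$.*

For hyperplanes no assumption on the reference wave or on the dimension remains.

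**Theorem 2.2.** *Let $X\subset\mathcal U$ be a hyperplane, and let $\psi_0$ be any solution of (1.1). Uniqueness holds on $X$ if and only if no radiation solution coincides with $\psi_0$ on $X$. For entire $\psi_0$ this is equivalent to $\psi_0\not\equiv0$ on $X$.*

*If uniqueness holds and $K$ lies on one side of $X$, then the intensity determines the radiation solution in all of $\mathcal U$.*

Next we allow the reference wave to have a point source, possibly in $\mathcal U$. Put
$$\Phi(\rho)=\rho^{-\nu}H^{(1)}_\nu(\kappa\rho),\qquad \nu=d/2-1, \tag{2.1}$$
where $H^{(1)}_\nu$ is the Hankel function. For a line $\ell=x_0+\mathbb R\theta$ put
$$\pi_\ell(y)=\theta\cdot(y-x_0)+i\operatorname{dist}(y,\ell),\qquad y\in\mathbb R^d.$$

**Theorem 2.3.** *Let $X\subset\mathcal U$ be a hyperplane, and let $\psi_0(x)=c\,\Phi(|x-y_0|)$, where $c\ne0$ and $y_0\notin X$.*

*(i) Suppose that, for some line $\ell\subset X$,*
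$$\pi_\ell(y_0)\ \text{ lies in the unbounded component of }\ \mathbb C\setminus\pi_\ell(K). \tag{2.2}$$
*Then uniqueness holds on $\ell$ and on $X$.*

*(ii) Suppose that $K$ is a closed ball, or that $d=2$ and $K$ lies on one side of $X$. Then uniqueness holds on $X$ if and only if neither $y_0$ nor its mirror image in $X$ belongs to $K$.*

Condition (2.2) holds, for example, if some point of $X$ is farther from $y_0$ than from every point of $K$: take that point as $x_0$. The problem with a spherical reference wave is Problem 1.1 of [NS2], where non-uniqueness for $y_0\in K$ was observed.

The last two theorems concern curved screens.

**Theorem 2.4.** *Let $\Sigma\subset\mathcal U$ be a connected real-analytic submanifold that is semialgebraic and unbounded. Uniqueness holds on $\Sigma$ in each of the following cases:*

*(i) $d$ is even, and $\psi_0$ is an entire solution that is not identically zero on $\Sigma$;*

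*(ii) $d$ is odd, $\psi_0$ is the plane wave (1.3), and $\kappa|x|-k\cdot x$ is unbounded on $\Sigma$.*

**Theorem 2.5.** *Let $\psi_0$ be the plane wave (1.3), and let $\Sigma\subset\mathcal U$ be a $(d-1)$-dimensional sphere. Uniqueness holds on $\Sigma$ if its centre is outside the convex hull of $K$. It fails if the centre belongs to $K$.*

**Remark 2.1.** Let $d=3$ and $0\in K$. The two radiation solutions $\pm ie^{i\kappa|x|}/|x|$ give the same intensity wherever $e^{-i\kappa|x|}\psi_0(x)$ is real. For the plane wave this happens on the paraboloids $\kappa|x|-k\cdot x=\pi n$. Hence the last condition of Theorem 2.4(ii) cannot be dropped. It also happens on $L_{0,\theta}$ for $\psi_0=e^{i\xi\cdot x}$, where $\xi\in\mathbb C^3$, $\xi\cdot\xi=\kappa^2$ and $\xi\cdot\theta=\kappa+i$. Hence the growth condition of Theorem 2.1(iii) cannot be dropped either.

The proofs in [N2], [NN1] recover the coefficients of $u$ at infinity one after another from the oscillation of $\overline{\psi_0}\,u$, using formulas that go back to [N1]. Theorem 2.4(ii) relies on the same oscillation. But there is no oscillation on the forward ray or for a spherical wave, and a general $\psi_0$ has no asymptotics at all. Our other uniqueness proofs therefore continue the equality of intensities into the complex domain. The role of parity comes from the logarithm in $\Phi$ for even $d$.

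**Remark 2.2.** We do not decide whether Theorem 2.3(ii) extends to every $K$ lying on one side of $X$ when $d\ge3$. We also make no claim about stability.

## 3. Preliminaries

*3.1. Representation of solutions.* The function $\Phi(|x|)$ has no zeros and is a constant multiple of the outgoing fundamental solution. Let $\psi$ solve (1.1), and let $V$ be a bounded neighbourhood of $K$. Take a smooth function $\chi$ equal to $0$ near $K$ and to $1$ outside a compact subset of $V$. Then $(\Delta+\kappa^2)(\chi\psi)\in C_0^\infty(V)$. Hence
$$\psi(x)=\psi^e(x)+\int\Phi(|x-y|)f(y)\,dy,\qquad x\notin V, \tag{3.1}$$
where $f\in C_0^\infty(V)$ and $\psi^e$ is an entire solution. In particular, $\psi-\psi^e$ is a radiation solution. An entire solution satisfying (1.2) is zero, so $\psi^e=0$ if $\psi$ is a radiation solution.

An entire solution $\psi_0$ extends holomorphically to $\mathbb C^d$, because $\psi_0(x)e^{\kappa x_{d+1}}$ is harmonic in $\mathbb R^{d+1}$.

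**Remark 3.1.** If $\psi_0$ coincides on $\Sigma$ with a radiation solution $u_0$, then uniqueness fails on $\Sigma$. Indeed, for $y\in K$ the radiation solutions $-u_0\pm\Phi(|x-y|)$ give the same intensity there.

*3.2. The basic identity.* For a function $F$ analytic along a real curve, $F^*$ denotes $\overline F$ on that curve, and also the analytic continuations of $\overline F$. Given radiation solutions $u,v$, put
$$w=u-v,\qquad s=(u+v)/2.$$
The equality of intensities in (1.5) is equivalent to
$$(\psi_0+s)\,w^*+(\psi_0^*+s^*)\,w=0. \tag{3.2}$$

*3.3. Expansions at infinity.* Let $\mathcal P$ be the field of Puiseux series $\sum_{j\ge j_0}c_jt^{-j/q}$, with $q\in\mathbb N$ and $c_j\in\mathbb C$, that converge for large $|t|$. A non-zero element has the form $t^\alpha(c+o(1))$ with $c\ne0$. So it has no zeros for large $|t|$.

An *end* is a curve $x(t)=x_0+t\omega(t)$, defined for large $t>0$, where $\omega(t)$ is a real unit vector with components in $\mathcal P$. Rays are ends with constant $\omega$.

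We use standard properties of Bessel functions from [O, Chapter 10]. Put
$$\mathbf h=(h_0,h_1)=\big(H_0^{(1)}(\kappa t),H_1^{(1)}(\kappa t)\big),$$
$$\mathbf j=(j_0,j_1)=\big(J_0(\kappa t),J_1(\kappa t)\big)=(\mathbf h+\mathbf h^*)/2.$$
The dot product below is bilinear.

**Lemma 3.1.** *Let $u$ be a radiation solution and $x(t)$ an end. For large $t$,*
$$u(x(t))=e^{i\kappa t}F(t),\quad F\in\mathcal P,\qquad\text{if $d$ is odd},$$
$$u(x(t))=\mathbf a(t)\cdot\mathbf h(t),\quad \mathbf a\in\mathcal P^2,\qquad\text{if $d$ is even}.$$
*For a ray, $F$ and $\mathbf a$ contain only integer powers of $t$.*

For rays, this is the Atkinson–Wilcox expansion [A], [W] when $d=3$, and the Karp expansion [K] when $d=2$.

**Lemma 3.2.** *If $0\ne\mathbf a\in\mathcal P^2$, then there are real $\alpha,\beta$ and non-zero $c,c'$ such that*
$$\mathbf a\cdot\mathbf h=e^{i\kappa t}t^\alpha(c+o(1)),\qquad \mathbf a\cdot\mathbf h^*=e^{-i\kappa t}t^\beta(c'+o(1))$$
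*as $|t|\to\infty$ in the half-plane $\operatorname{Re}t\ge0$.*

**Lemma 3.3.** *Let $M$ be holomorphic for large $|t|$ in $\operatorname{Re}t>0$, with $M(t)=t^\gamma(c+o(1))$, $\gamma\in\mathbb R$, $c\ne0$. Then the equation $e^{2i\kappa t}=M(t)$ has a sequence of solutions tending to infinity in that half-plane.*

We use such sequences to show that elements of $\mathcal P$ vanish. The zeros of $H_0^{(1)}$ are used in a similar way in [NN1, Lemma 1] to prove uniqueness of the Karp expansion.

## 4. Proofs of Theorems 2.1 and 2.2

In this section $E(t)=\psi_0(x(t))$, and $w,s$ are also regarded as functions of $t$.

*4.1. Case of even $d$.* We prove the following statement. By analyticity along $L$, it implies Theorem 2.1(i).

**Proposition 4.1.** *Let $d$ be even, let $\psi_0$ be entire, and let (3.2) hold on an end. Then $w\equiv0$ or $E\equiv0$ for large $t$.*

*Proof.* Suppose that $w\not\equiv0$. By Lemma 3.1, $w=\mathbf a\cdot\mathbf h$ and $s=\mathbf b\cdot\mathbf h$, where $\mathbf a=(a_0,a_1)\ne0$ and $\mathbf b=(b_0,b_1)$. Put
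$$A=\mathbf a\cdot\mathbf j,\qquad B=\mathbf b\cdot\mathbf j,\qquad \widetilde w=\mathbf a\cdot\mathbf h^*,$$
so that $2A=w+\widetilde w$.

Choose $q$ such that $\omega,\mathbf a,\mathbf b$ are series in $t^{-1/q}$. Continue (3.2) counterclockwise $qn$ times around a large circle, where $n\in\mathbb N$. The functions $E,\mathbf a,\mathbf b$ and $E^*,\mathbf a^*,\mathbf b^*$ return to their initial values. Each turn replaces $\mathbf h$ by $\mathbf h-4\mathbf j$ and $\mathbf h^*$ by $\mathbf h^*+4\mathbf j$. Therefore
$$(E+s-zB)(w^*+zA^*)+(E^*+s^*+zB^*)(w-zA)=0 \tag{4.1}$$
for $z=4qn$. For fixed $t$ the left side is a polynomial in $z$, so (4.1) holds for all $z\in\mathbb C$.

For real $t$ we have
$$w^*A+wA^*=|w|^2+\operatorname{Re}(\overline w\,\widetilde w).$$
By Lemma 3.2, $\overline w\,\widetilde w=e^{-2i\kappa t}t^{\alpha+\beta}(\bar cc'+o(1))$, which has positive real part for some arbitrarily large $t$. Hence $w^*A+wA^*\not\equiv0$, and in particular $A\not\equiv0$.

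Taking $z=w/A$ in (4.1) gives
$$\big((E+s)A-wB\big)\,(w^*A+wA^*)=0.$$
So the first factor vanishes identically. By the Wronskian formula,
$$EA=wB-sA=(a_0b_1-a_1b_0)(h_0j_1-h_1j_0)=\frac{2i\,(a_0b_1-a_1b_0)}{\pi\kappa t}. \tag{4.2}$$
Thus $EA\in\mathcal P$.

The equation $A=0$ can be written as $e^{2i\kappa t}=M(t)$, where
$$M=-e^{2i\kappa t}\widetilde w/w=t^{\beta-\alpha}(-c'/c+o(1)).$$
By Lemma 3.3, $A$ has zeros tending to infinity. The function $E$ is holomorphic at these points, so $EA$ vanishes at them. Since $EA\in\mathcal P$, it follows that $EA\equiv0$, and hence $E\equiv0$. $\square$

*4.2. Case of odd $d$ and $\ell\cap K=\emptyset$.* Let $x(t)=x_0+t\theta$, so that $E$ and $E^*$ are entire functions of $t$. Suppose that (3.2) holds on $L$ and that $w\not\equiv0$ there. By analyticity, (3.2) holds for all real $t$, and $w$ vanishes on no interval.

Apply Lemma 3.1 in both directions along $\ell$. For large $\pm t$ it gives
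$$w=e^{\pm i\kappa t}W_\pm,\qquad s=e^{\pm i\kappa t}S_\pm,$$
where $W_\pm\ne0$ and $S_\pm$ are convergent series in $1/t$. Then (3.2) becomes
$$e^{\mp i\kappa t}W_\pm^*E+e^{\pm i\kappa t}W_\pm E^*=Q_\pm,\qquad Q_\pm=-S_\pm W_\pm^*-S_\pm^*W_\pm\in\mathcal P. \tag{4.3}$$
All terms are holomorphic and single-valued for large $|t|$. So both identities hold for all large complex $t$. Eliminating $E^*$, we get
$$E\,\big(e^{-2i\kappa t}W_+^*W_--e^{2i\kappa t}W_+W_-^*\big)=e^{-i\kappa t}W_-Q_+-e^{i\kappa t}W_+Q_-. \tag{4.4}$$

The quotient $W_+^*W_-/(W_+W_-^*)$ is holomorphic and non-zero at infinity. It therefore has a square root $M$ with the same properties. For each $\varepsilon=\pm1$, Lemma 3.3 gives solutions of $e^{2i\kappa t}=\varepsilon M(t)$ tending to infinity. The left side of (4.4) vanishes at these points, and hence so does
$$W_-Q_+-\varepsilon MW_+Q_-\in\mathcal P.$$
This element is therefore zero for both signs, which gives $Q_+=Q_-=0$.

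The bracket in (4.4) grows exponentially on the imaginary axis, so it is not identically zero. Thus $E\equiv0$, contrary to the hypothesis. This proves Theorem 2.1(ii).

*4.3. Case of odd $d$ and $\ell\cap K\ne\emptyset$.* Put $g(t)=e^{-i\kappa t}E(t)$.

Suppose first that uniqueness fails. Identity (4.3) with the upper sign is still available, and reads
$$W_+^*g+W_+g^*=Q_+\quad\text{for large }|t|,\qquad W_+\ne0. \tag{4.5}$$
The Fourier transform of the tempered distribution $\psi_0$ is supported on the sphere of radius $\kappa$. By the Paley–Wiener–Schwartz theorem,
$$|E(t)|\le C(1+|t|)^Ne^{\kappa|\operatorname{Im}t|}.$$
Hence $g$ is polynomially bounded in the lower half-plane, and $g^*$ is polynomially bounded in the upper one. By (4.5), $g$ is polynomially bounded in the upper half-plane too. By Liouville's theorem, $g$ is a polynomial.

Conversely, let $g$ be a polynomial of degree $m$. Place the origin at a point of $\ell\cap K$. Then $L\subset L_{0,\theta}$ and $\psi_0(t\theta)=e^{i\kappa t}p(t)$, where $p$ is a polynomial of degree $m$.

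For $n\ge0$, choose a spherical harmonic $\Theta_n$ of degree $n$ with $\Theta_n(\theta)=1$. The multipole
$$u_n(x)=|x|^{-\nu}H^{(1)}_{n+\nu}(\kappa|x|)\,\Theta_n(x/|x|)$$
is a radiation solution. Since $n+\nu$ is a half-integer, $u_n(t\theta)=e^{i\kappa t}P_n(1/t)$, where $P_n$ is a polynomial of degree exactly $n+d-2$. So the span of the $P_n$ has finite codimension in the space of polynomials in $1/t$.

The functions $ip(t)t^{-m}R(1/t)$, with $R$ a real polynomial, form an infinite-dimensional real subspace of that space. Hence one of them, with $R\ne0$, lies in the span of the $P_n$. We obtain a radiation solution $u$ with
$$u(t\theta)=i\,t^{-m}R(1/t)\,\psi_0(t\theta).$$
Then $u\not\equiv0$ on $L$, while $|\psi_0+u|=|\psi_0-u|$ on $L$. Theorem 2.1 is proved.

*4.4. Hyperplanes.* By (3.1), $\psi_0=\psi_0^e+u_0$, where $\psi_0^e$ is entire and $u_0$ is a radiation solution.

Suppose that $\psi_0^e(x_*)\ne0$ for some $x_*\in X$. Every point of $X$ lies on a ray in $X$ that passes through $x_*$. The line containing this ray misses $K$. Apply Theorem 2.1(i) or (ii) to the reference wave $\psi_0^e$ and the radiation solutions $u_0+u$, $u_0+v$. This shows that uniqueness holds on $X$. By Remark 3.1, no radiation solution then coincides with $\psi_0$ on $X$.

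If instead $\psi_0^e\equiv0$ on $X$, then $\psi_0=u_0$ on $X$, and uniqueness fails by Remark 3.1. This proves the equivalences in Theorem 2.2.

Finally, let $K$ lie on one side of $X$, and let $w=0$ on $X$. The odd extension of $w$ from the other side is an entire solution satisfying (1.2), so it is zero. By analyticity, $w=0$ in $\mathcal U$. Theorem 2.2 is proved.

## 5. Proof of Theorem 2.3

*5.1. Part (i).* Dividing all solutions by $c$, we may assume that $c=1$. Let (3.2) hold on $\ell$. For $x(t)=x_0+t\theta$, the distance $\rho_y(t)=|x(t)-y|$ satisfies
$$\rho_y(t)^2=\big(t-\pi_\ell(y)\big)\big(t-\overline{\pi_\ell(y)}\big).$$

The point $a=\pi_\ell(y_0)$ and the set $\pi_\ell(K)$ lie in the open upper half-plane. By (2.2), some path in the closed upper half-plane joins the real axis to $a$ and avoids $\pi_\ell(K)$. In (3.1), take $V$ so small that $\overline V$ misses $\ell$ and the path avoids $\pi_\ell(\overline V)$. Then $\rho_y\ne0$ along the path for all $y\in\overline V$. Hence $w,s,w^*,s^*$ continue holomorphically along the path and into a disc centred at $a$.

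Now continue (3.2) along the path into this disc, once counterclockwise around $a$, and back. The functions $w,s,w^*,s^*$ are unchanged, while $\rho_{y_0}$ becomes $e^{i\pi}\rho_{y_0}$. Write
$$\Phi=\mathcal J+i\mathcal Y,\qquad \Phi^*=\mathcal J-i\mathcal Y,$$
where $\mathcal J=\rho^{-\nu}J_\nu(\kappa\rho)$ and $\mathcal Y=\rho^{-\nu}Y_\nu(\kappa\rho)$. Under $\rho\mapsto e^{i\pi}\rho$, the function $\mathcal J$ is unchanged and $\mathcal Y$ becomes $\mathcal Y+Z$. Here $Z=-2\mathcal Y$ for odd $d$, and $Z=2i\mathcal J$ for even $d$.

Subtracting (3.2) from its continuation gives
$$Z(\rho_{y_0})\,(w^*-w)=0.$$
Thus $w$ is real on $\ell$. If $w\not\equiv0$ on $\ell$, then Lemmas 3.1 and 3.2 give $w=e^{i\kappa t}t^\alpha(c_1+o(1))$ as $t\to+\infty$, with $c_1\ne0$. Such a function is not real, so $w=0$ on $\ell$. (For $d=3$ and $d=2$, this last step is also contained in [N3] and [NN2].)

Condition (2.2) persists under small parallel translations of $\ell$ in $X$. If (3.2) holds on $X$, then $w$ vanishes on all these translates. They fill an open subset of $X$, so $w=0$ on $X$.

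*5.2. Part (ii).* Replacing $y_0$ by its mirror image does not change $\psi_0$ on $X$. So we may assume that $y_0$ and $K$ are on the same side of $X$. If $y_0\in K$, then uniqueness fails by Remark 3.1. For $y_0\notin K$ we check (2.2).

If $d=2$, then $\ell=X$, and $\pi_\ell$ is a rigid motion on that side of $X$. So (2.2) follows from the connectedness of $\mathcal U$.

If $K$ is a ball with centre $b$ and radius $r$, choose $\ell$ through the orthogonal projections of $b$ and $y_0$ on $X$. Then
$$|\pi_\ell(y_0)-\pi_\ell(b)|=|y_0-b|>r.$$
The map $\pi_\ell$ does not increase distances, so $\pi_\ell(K)$ lies in the closed disc of radius $r$ about $\pi_\ell(b)$. This gives (2.2), and Theorem 2.3 is proved.

## 6. Proofs of Theorems 2.4 and 2.5

*6.1. Unbounded screens.* Let (3.2) hold on $\Sigma$. Put $\varphi(x)=|x|$ in case (i), and $\varphi(x)=\kappa|x|-k\cdot x$ in case (ii).

By Hardt's triviality theorem [BCR, Theorem 9.3.2], for large $\tau_0$ there is a semialgebraic homeomorphism
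$$\gamma:(\tau_0,\infty)\times F\to\Sigma\cap\{\varphi>\tau_0\},\qquad \varphi(\gamma(\tau,y))=\tau.$$
Here $F$ is a non-empty fibre of $\varphi|_\Sigma$, so it is locally compact. A semialgebraic function of one variable is eventually monotone and is given by an element of $\mathcal P$. Each curve $\gamma(\cdot,y)$ tends to infinity. Its tail, parametrized by $t=|x|$, is therefore an end.

We claim that $\psi_0w=0$ far out on each of these ends. In case (i) this is Proposition 4.1. In case (ii), $w=e^{i\kappa t}W$ with $W\in\mathcal P$. If $W\neq0$, then (3.2) gives
$$\operatorname{Re}(e^{i\varphi}W)=-\operatorname{Re}(\overline s\,w)=o(|W|).$$
This is impossible, since $W/|W|$ has a limit, while $\varphi$ is continuous and tends to infinity. The claim follows.

Thus $F$ is the countable union of the closed sets
$$F_n=\{y:\ (\psi_0w)(\gamma(\tau,y))=0\ \text{ for all }\tau\ge n\},\qquad n>\tau_0.$$
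By Baire's theorem, some $F_n$ has non-empty interior. Hence $\psi_0w$ vanishes on an open subset of $\Sigma$. Since $\psi_0\not\equiv0$ on $\Sigma$, analyticity gives $w=0$ on $\Sigma$. Theorem 2.4 is proved.

*6.2. Spheres.* A translation multiplies $\psi_0$ by a constant of modulus one, so we may take $\Sigma=\{|x|=R\}$.

Suppose that $0$ is outside the convex hull of $K$, and let (3.2) hold on $\Sigma$. There is a non-empty open set of unit vectors $e$ such that $k\cdot e\ne0$ and $y\cdot e<0$ on $K$. It suffices to prove that $w(Re)=0$ for each such $e$.

In (3.1), choose $V$ with $y\cdot e<0$ on $\overline V$. Take a unit vector $e'\perp e$ and put
$$x(\zeta)=\frac R2\big((e+ie')\zeta+(e-ie')\zeta^{-1}\big).$$
For $|\zeta|=1$ this is a great circle of $\Sigma$, with $x(1)=Re$. The squared distance to $y$ continues as
$$\rho_y^2=R^2+|y|^2-2\,y\cdot x(\zeta).$$
For $y\in\overline V$, it has positive real part on the half-line $\zeta\ge1$. For large $|\zeta|$ it equals $-R\,y\cdot(e+ie')\,\zeta+O(1)$, where the coefficient of $\zeta$ is bounded away from zero.

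Hence $w,s,w^*,s^*$ continue along $\zeta\ge1$ into the region $|\zeta|\ge r_0$, $|\arg\zeta|\le2\pi$ of the Riemann surface of the logarithm, for large $r_0$. In that region they are $O(\exp(C|\zeta|^{1/2}))$.

Put $\eta=\frac{iR}2\,k\cdot(e+ie')\,\zeta$. Then $\psi_0=e^{\eta+O(1)}$ and $\psi_0^*=1/\psi_0$. For large $r_1$, our region contains a copy of the half-plane $\operatorname{Im}\eta\ge r_1$. As $\operatorname{Re}\eta\to+\infty$ on its boundary, (3.2) gives
$$|w^*|=\frac{|\psi_0^*+s^*|\,|w|}{|\psi_0+s|}\le\exp\big(-\operatorname{Re}\eta+C_1|\eta|^{1/2}\big).$$

For large $C_2$, the function $G(\eta)=w^*\exp(-C_2(-i\eta)^{1/2})$ is bounded and holomorphic in this half-plane. By the last estimate,
$$\int_{\mathbb R}\frac{\log|G(\xi+ir_1)|}{1+\xi^2}\,d\xi=-\infty.$$
For a bounded holomorphic function that is not identically zero, this integral is finite [Ga, Chapter II, §4]. So $w^*\equiv0$, and $w(Re)=0$.

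Now suppose that $0\in K$. On $\Sigma$, expand $e^{ik\cdot x}=\sum_n\Theta_n(x/R)$ in spherical harmonics. By Gegenbauer's formula, $\sup|\Theta_n|\le C^{n+1}/n!$. The radiating solution of the exterior Dirichlet problem with these data is
$$\sum_{n\ge0}\Big(\frac R{|x|}\Big)^{\nu}\frac{H^{(1)}_{n+\nu}(\kappa|x|)}{H^{(1)}_{n+\nu}(\kappa R)}\,\Theta_n(x/|x|).$$
As $n\to\infty$, the quotient of Hankel functions is $O((R/|x|)^n)$, locally uniformly in $x\ne0$. So the series converges locally uniformly in $\mathbb R^d\setminus\{0\}\supset\mathcal U$. Its sum is a radiation solution equal to $\psi_0$ on $\Sigma$, and Remark 3.1 applies. Theorem 2.5 is proved.

## Appendix

*Proof of Lemma 3.1.* Since $\omega$ is bounded, it is a power series in $t^{-1/q}$ for some $q$. For a ray we can take $q=1$. Write $|x(t)-y|=t+\sigma$, where
$$\sigma=t\Big(\sqrt{1-2t^{-1}\omega\cdot(y-x_0)+t^{-2}|y-x_0|^2}-1\Big).$$
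As a function of $t^{-1/q}$, $\sigma$ is holomorphic and bounded near $0$, uniformly for $y$ in a compact set. By (3.1), it is enough to expand $\Phi(t+\sigma)$ and integrate in $y$.

For odd $d$, $\Phi(\rho)$ is $e^{i\kappa\rho}$ times a polynomial in $1/\rho$. So $e^{-i\kappa t}\Phi(t+\sigma)$ is holomorphic in $t^{-1/q}$ near $0$, uniformly in $y$.

For even $d$, the recurrence relation gives $\Phi(\rho)=\mathbf p(1/\rho)\cdot\mathbf h(\rho)$, where $\mathbf p$ is a pair of polynomials. Also $h_0'=-\kappa h_1$ and $h_1'=\kappa h_0-h_1/t$. Hence $\mathbf h(t+\sigma)=T(1/t,\sigma)\,\mathbf h(t)$, where
$$\partial_\sigma T(\varepsilon,\sigma)=\begin{pmatrix}0&-\kappa\\ \kappa&-\varepsilon/(1+\varepsilon\sigma)\end{pmatrix}T(\varepsilon,\sigma),\qquad T(\varepsilon,0)=I.$$
The matrix $T$ is holomorphic for $|\varepsilon\sigma|<1$. So the coefficients of $h_0(t)$ and $h_1(t)$ in $\Phi(t+\sigma)$ are holomorphic in $t^{-1/q}$ near $0$, uniformly in $y$. $\square$

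*Proof of Lemma 3.2.* In $\operatorname{Re}t\ge0$ we have Hankel's asymptotic expansion
$$h_0(t)\sim c_0\,e^{i\kappa t}t^{-1/2}\mathcal H(t),\qquad \mathcal H(t)=1+\sum_{n\ge1}\frac{((2n-1)!!)^2}{n!\,(8i\kappa t)^n},\qquad c_0\ne0.$$
It may be differentiated term by term. The series $\mathcal H$ diverges for every $t$. Since $h_1=-h_0'/\kappa$, we get
$$\mathbf a\cdot\mathbf h\sim e^{i\kappa t}t^{-1/2}(p_0\mathcal H+p_1\mathcal H'),\qquad 0\ne(p_0,p_1)\in\mathcal P^2.$$

Suppose that the formal series $p_0\mathcal H+p_1\mathcal H'$ is zero. Then $p_1\ne0$, and the formal series $\mathcal H'/\mathcal H=-p_0/p_1$ converges. It is a power series in $1/t$ beginning with $t^{-2}$. Integrating and exponentiating, we find that $\mathcal H$ converges, a contradiction.

So the formal series has a leading term, which gives the first formula. The second follows by applying the first to $\mathbf a^*$ and conjugating. $\square$

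*Proof of Lemma 3.3.* For large $n$, the function $M$ has a holomorphic logarithm of size $O(\log n)$ in the disc $|t-\pi n/\kappa|\le\sqrt n$. By Rouché's theorem,
$$2i\kappa\,(t-\pi n/\kappa)-\log M(t)$$
has a zero in this disc. At that zero, $e^{2i\kappa t}=M(t)$. $\square$
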